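\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Sfree{\mathcal{S}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\ter}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Convergence to travelling waves for the time-fractional bistable equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_t^\gamma u=u_{xx}+f(u)$ with a Caputo derivative of order $\gamma\in(0,1)$ and an unbalanced bistable reaction $f$. Its travelling waves are solutions only in an asymptotic sense, and it has been an open problem whether they attract solutions of the Cauchy problem. We show that every front-like solution converges uniformly to the wave profile, centred at its own front, at the optimal rate $t^{-\gamma}$. Localized invasions converge to a pair of such fronts. We also find the position of the front. If $c$ is the wave speed, the front follows a fixed translate of $ct$ if and only if $\int_1^\infty x^{-\gamma}u_0(x)\,dx<\infty$. Otherwise it runs ahead of $ct$ by a distance asymptotic to a constant times $\int_1^{ct}x^{-\gamma}u_0(x)\,dx$, so the classical theorem of Fife and McLeod fails for such data. The proofs use the renewal Feynman--Kac method for age-dependent branching systems with Pareto-type lifetimes.
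\end{abstract}

\section{Introduction}

This paper is about the large time behaviour of solutions of
\begin{equation}\label{eq}
\partial_t^\gamma u=u_{xx}+f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where $0<\gamma<1$, the datum $u_0:\R\to[0,1]$ is measurable, and
\[
\partial_t^\gamma u(t,x)=\frac1{\Gamma(1-\gamma)}\int_0^t(t-s)^{-\gamma}\,\partial_su(s,x)\,ds
\]
is the Caputo derivative. The reaction $f\in C^2[0,1]$ is bistable and favours the state $1$: for some $a\in(0,1)$,
\begin{equation}\label{bistable}
\begin{gathered}
f(0)=f(a)=f(1)=0,\qquad f<0\ \mbox{on }(0,a),\qquad f>0\ \mbox{on }(a,1),\\
f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f>0.
\end{gathered}
\end{equation}
The case $\int_0^1f<0$ reduces to this one on replacing $u$ by $1-u$. We say that {\em invasion takes place} if $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$, and we locate the front at
\[
X(t):=\sup\{x:\ u(t,x)\ge1/2\}.
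\]

The Caputo derivative remembers the origin of time, so a moving profile $\phi(x-ct)$ does not solve (\ref{eq}). Sending the origin of time to $-\infty$ leads to
\begin{equation}\label{wave}
c^\gamma D\phi=\phi''+f(\phi),\quad \phi(-\infty)=1,\quad\phi(\infty)=0,\qquad
D\phi(\xi):=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\frac{\phi(\xi)-\phi(\xi+s)}{s^{1+\gamma}}\,ds .
\end{equation}
Solutions $(c,\phi)$ of (\ref{wave}) are called {\em asymptotic travelling waves}; see \cite{I1}.

The Markovian case $\gamma=1$ is the subject of a classical theorem of Fife and McLeod \cite{FM}. If
\begin{equation}\label{frontlike}
\liminf_{x\to-\infty}u_0(x)>a>\limsup_{x\to\infty}u_0(x),
\end{equation}
then $u$ converges uniformly and exponentially fast to a fixed translate $\phi(x-ct-x_\infty)$ of the wave. The theorem was extended to nonlocal operators by Chen \cite{Chen} and to bounded delays by Smith and Zhao \cite{SZ}. In all these settings perturbations of the stable states die out exponentially fast, and therefore move the front by a finite amount. For $\gamma<1$ they decay like $t^{-\gamma}$, which is not integrable.

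Much less is known in that case. Waves for a piecewise linear reaction were studied in \cite{NVN}. Existence, uniqueness and monotonicity of bistable asymptotic travelling waves were recently established by Kitamachi and Ishii \cite{KI}, who pose as open problems the convergence of solutions of (\ref{eq}) to these waves and the rate of convergence. The closest convergence theorem known to us is due to Ishii \cite{I2}. It concerns the time-fractional Amari model, whose Heaviside nonlinearity reduces the problem to a Volterra equation for the front position.

We solve both problems of \cite{KI}. Theorem \ref{shape} shows that $u(t,X(t)+\cdot)-\phi=O(t^{-\gamma})$ uniformly, for all data satisfying (\ref{frontlike}), and it also covers localized data. Theorem \ref{position} shows that $X(t)-ct$ converges if and only if
\[
I(x):=\int_1^xy^{-\gamma}u_0(y)\,dy
\]
is bounded, and that otherwise $X(t)-ct\sim\kappa I(ct)$. Thus the part of the datum which lies below the threshold $a$ is never forgotten, and it can push the front by an unbounded amount.

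Our method comes from the work of L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR} on occupation times of age-dependent branching systems. They condition on the first branching time, iterate along one line of descent to obtain a Feynman--Kac equation, and read the limit from the renewal measure of the lifetimes. We write (\ref{eq}) as the first-branching equation of a system whose lifetimes have a Pareto tail of index $\gamma$, and expand differences of solutions in the same way. Both lifetime regimes of \cite{LMR} then appear in one problem. Far ahead of the front the renewal measure is defective and inherits the Pareto tail, which produces a field of order $t^{-\gamma}$. Near the front, weighting the line of descent by $-\phi'$ gives lifetimes with finite mean. The displacement of the front is the time integral of that field, divided by this mean.

We also use some standard tools from the theory of fronts. These are the sliding method \cite{BN,BH}, the study of limits taken at the leading edge \cite{GR}, and exponentially weighted norms \cite{Sat}, combined with an unweighted bound as in \cite{PW}.

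Section \ref{results} contains the statements. In Section \ref{renewal} we derive the renewal equation and its Feynman--Kac formula, and apply them to the wave and to the field ahead of the front. The theorems are proved in Section \ref{proofs}.

\section{Main results}\label{results}

Solutions are understood in the mild sense (\ref{mild}) below. We fix a solution $(c,\phi)$ of (\ref{wave}) with $c>0$, $\phi'<0$ and $\phi(0)=1/2$. For completeness its existence is proved in Proposition \ref{waveprop}; its uniqueness is not used.

\subsection{Convergence to the wave}

\begin{theorem}\label{shape}
Assume (\ref{bistable}), that $\limsup_{x\to\infty}u_0(x)<a$, and that invasion takes place. Then there is $C>0$ such that, for all large $t$,
\begin{equation}\label{rate}
\sup_{x\ge0}\,\bigl|u(t,x)-\phi(x-X(t))\bigr|\le Ct^{-\gamma}.
\end{equation}
Invasion takes place in each of the following cases.
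\begin{enumerate}[(i)]
\item $\liminf_{x\to-\infty}u_0(x)>a$. In this case (\ref{rate}) holds with the supremum over all $x\in\R$.
\item $u_0\ge a''>a$ on an interval whose length exceeds a constant depending only on $\gamma$, $f$ and $a''$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The exponent in (\ref{rate}) cannot be improved in this class. If $u_0(x)\to l\in(0,a)$ as $x\to\infty$, then (\ref{tail}) and (\ref{mild}) show that $\liminf_{x\to\infty}u(t,x)$ is at least a positive multiple of $t^{-\gamma}$ for $t\ge1$. For localized data, applying the theorem also to $u(t,-x)$ describes the solution on the whole line as a pair of diverging fronts.
\end{remark}

\subsection{Position of the front}

\begin{theorem}\label{position}
Let the assumptions of Theorem \ref{shape} hold.
\begin{enumerate}[(i)]
\item If $I(\infty)<\infty$, then $X(t)-ct$ converges to a finite limit $x_\infty$.
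\item If $I(\infty)=\infty$, then
\[
X(t)-ct\sim\kappa\int_1^{ct}y^{-\gamma}u_0(y)\,dy\quad\mbox{as }t\to\infty,
\]
where $\kappa>0$ depends only on $\gamma$ and $f$, and is given by (\ref{kappa}).
\item If $u_0(x)$ decays exponentially as $x\to\infty$, there are $\eps,C>0$ such that, for $t\ge1$,
\[
\sup_{x\ge(c-\eps)t}\bigl|u(t,x)-\phi(x-ct-x_\infty)\bigr|\le Ce^{-\eps t}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Under (\ref{frontlike}), the solution therefore converges uniformly to a fixed translate of the wave if and only if $I(\infty)<\infty$. If $u_0(x)\to l\in(0,a)$, the front is ahead of $ct$ by $(\kappa l/(1-\gamma)+o(1))(ct)^{1-\gamma}$. If $u_0(x)\sim lx^{\gamma-1}$ with $l>0$, it is ahead by $(\kappa l+o(1))\log t$. Our arguments need $c>0$, and we do not treat the balanced case $\int_0^1f=0$.
\end{remark}

\section{Renewal equation}\label{renewal}

Let $B$ be a Brownian motion with generator $\partial_x^2$, and let $\sigma$ be an independent subordinator with $\E e^{-\theta\sigma_\ell}=e^{-\ell\theta^\gamma}$. The inverse $E_t=\inf\{\ell:\sigma_\ell>t\}$ has density $\ell\mapsto t^{-\gamma}M_\gamma(t^{-\gamma}\ell)$, where $M_\gamma$ is bounded and continuous on $[0,\infty)$ and $M_\gamma(0)=1/\Gamma(1-\gamma)$; see \cite{MMP}.

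Fix $\beta\ge2\|f'\|_\infty$ and put $g(u)=u+f(u)/\beta$. We extend $g$ to a $C^1$ function on $\R$ which is affine on each side of $[0,1]$. Then $1/2\le g'\le3/2$ and $g'$ is Lipschitz. We fix $\delta\in(0,1/4)$ and $\varrho\in(0,1)$ such that
\begin{equation}\label{stable}
g'\le\varrho\quad\mbox{outside }(2\delta,1-2\delta).
\end{equation}

Let $\mathbf e$ be an independent exponential variable of rate $\beta$. We regard $\tau=\sigma_{\mathbf e}$ as the lifetime of a particle and $Y=B_{\mathbf e}$ as its displacement. The pair $(\tau,Y)$ has a density which is positive on $(0,\infty)\times\R$, and
\begin{gather}
\E e^{-\theta\tau+\lambda Y}=\frac{\beta}{\beta+\theta^\gamma-\lambda^2}\qquad(\theta\ge0,\ \lambda^2<\beta+\theta^\gamma),\label{laplace}\\
\Prob(\tau>t)=\E e^{-\beta E_t}\sim\frac{t^{-\gamma}}{\beta\,\Gamma(1-\gamma)}\qquad(t\to\infty).\label{tail}
\end{gather}
Define
\[
Pw(t,x)=\E\, w(t-\tau,x-Y),\qquad \Sfree\varphi(t,x)=\E\bigl[\varphi(x-B_{E_t})e^{-\beta E_t}\bigr]\one_{\{t>0\}}.
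\]
The solution of (\ref{eq}) is the function $u:\R^2\to[0,1]$ which vanishes for $t\le0$ and satisfies
\begin{equation}\label{mild}
u=\Sfree u_0+Pg(u).
\end{equation}
This is the usual mild formulation, based on the subordination formula of \cite{BM}. Indeed, the Laplace transform in $t$ turns both (\ref{eq}) and (\ref{mild}) into $(\theta^\gamma-\partial_x^2)\hat u=\theta^{\gamma-1}u_0+\widehat{f(u)}$. A solution is obtained by monotone iteration from $0$, and it is unique by Proposition \ref{FK}. The two terms in (\ref{mild}) correspond to the events that the first particle is, or is not, still alive at time $t$. For cubic $f$ and large $\beta$, it is the first-branching equation of a ternary voting system, an age-dependent version of the one in \cite{EFP}.

We call $W(t,x)=e^{\theta t-\lambda x}$ a {\em weight} if $\theta\ge0$ and $\lambda^2\le\theta^\gamma$. By (\ref{laplace}), every weight satisfies $PW\le W$. Let $(T_n,Y_n)$ be the random walk with steps distributed as $(\tau,Y)$. The next result is our version of \cite[Proposition 3.1]{LMR}.

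\begin{proposition}\label{FK}
Let $t_0\in\R$ and let $V:\R^2\to[0,3/2]$ be measurable. Let $w$ and $h$ be measurable, and dominated on each half-plane $\{t\le t_1\}$ by a multiple of a weight. Suppose that $w\le h+P[Vw]$ for $t>t_0$. Then, for $t>t_0$,
\begin{equation}\label{FKformula}
w(t,x)\le\E\Bigl[\sum_{n<\nu}\Pi_nh(Z_n)+\Pi_\nu w(Z_\nu)\Bigr],
\end{equation}
where $Z_n=(t-T_n,x-Y_n)$, $\Pi_n=\prod_{j=1}^nV(Z_j)$ and $\nu=\min\{n:t-T_n\le t_0\}$. Equality in the hypothesis gives equality in (\ref{FKformula}).

Moreover, let $W$ be a weight with $|w|\le W$ for $t\le t_0$ and $|h|\le W$ for $t_0<t\le t_0+T$. Then the right side of (\ref{FKformula}) is at most $CW$ in absolute value for $t\le t_0+T$, where $C$ depends only on $T$ and the exponents of $W$.
\end{proposition}
\proof Iteration gives (\ref{FKformula}) with $\nu\wedge n$ in place of $\nu$. For a weight $W$ and $\theta'$ large enough, (\ref{laplace}) yields
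\[
\E[W(Z_n);T_n\le T]\le e^{\theta'T}\,\E[W(Z_n)e^{-\theta'T_n}]\le e^{\theta'T}2^{-n}W(t,x).
\]
We have $\Pi_n\le(3/2)^n$, and $\{\nu>n\}\subset\{T_n\le T\}$ when $t\le t_0+T$. So we may let $n\to\infty$. Summing the same estimate over $n$, and using $PW\le W$ for the last step, proves the second assertion.\ter

Taking for $V$ a difference quotient of $g$ gives the comparison principle for (\ref{mild}). We shall use three further elementary facts.
\begin{enumerate}[(a)]
\item {\em Damping.} If $z\ge0$ is bounded and $z\le h+\varrho Pz$ on $\{t\le t_0\}$, then $z\le\sum_{n\ge0}\varrho^nP^nh$ there.
\item {\em Compactness.} Since $P$ is convolution with an integrable function, it maps bounded families to equicontinuous ones. The same holds after division by a weight.
\item {\em Positivity.} If $z\ge0$ is continuous on $\{t\le t_0\}$ and $Pz(t_0,x_0)=0$, then $z=0$ on $\{t\le t_0\}$.
\end{enumerate}

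We next construct the wave, treating the speed as an unknown of a truncated problem as in \cite{BNS}. Existence is also proved in \cite{KI}.

\begin{proposition}\label{waveprop}
Problem (\ref{wave}) has a solution with $c>0$ and $\psi:=-\phi'>0$. The function $D\phi$ is positive and bounded, and for every $c'\ge0$,
\begin{equation}\label{resolvent}
\E g\bigl(\phi(\xi+c'\tau-Y)\bigr)=\phi(\xi)+\beta^{-1}(c^\gamma-c'^\gamma)\,\E D\phi(\xi+c'\tau-Y).
\end{equation}
If $\mu>0$ satisfies $4\mu^2<\beta$ and $4\mu^2\le(c\mu/2)^\gamma$, then
\begin{equation}\label{decay}
\phi(\xi)+\psi(\xi)+|\phi''(\xi)|\le C\min(1,e^{-2\mu\xi}).
\end{equation}
\end{proposition}
\proof {\bf Step 1. A truncated problem.} Choose $c_1$ with $\frac32\E e^{-c_1\tau+Y}<1$. Let $\mathcal C$ be the set of nonincreasing functions equal to $1$ on $(-\infty,-L)$ and to $0$ on $(L,\infty)$. It is convex and compact in $L^1(-L,L)$. For $(\varphi,c)\in\mathcal C\times[0,c_1]$ put $G(\xi)=\E g(\varphi(\xi+c\tau-Y))$. Map $(\varphi,c)$ to the pair formed by $G|_{[-L,L]}$ and the point of $[0,c_1]$ nearest to $c+G(0)-a/2$. This map is continuous, because the density of $c\tau-Y$ depends continuously on $c$ in $L^1$. By Schauder's theorem it has a fixed point $(\varphi_L,c_L)$. We claim that $\varphi_L(0)=a/2$ for large $L$.

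If $\varphi_L(0)>a/2$, then $c_L=c_1$. Since $g(u)\le\frac32u$ on $[0,1]$, the supremum of $\varphi_L(\xi)e^{\xi+L}$ cannot exceed $1$. Hence $\varphi_L(0)\le e^{-L}$, a contradiction for large $L$.

If $\varphi_L(0)<a/2$, then $c_L=0$, so $G\in C^1$ and $G''=\beta(G-g(\varphi_L))$. Thus $G'=-\sqrt\beta(1-G)$ on $(-\infty,-L]$, and $G''+f(G)=0$ on $(-L,L)$. The quantity $\frac12G'^2-\int_G^1f$ is constant on $[-L,L]$, and it is nonnegative at $-L$ because $\beta\ge\|f'\|_\infty$. On $[0,L]$ we have $G<a$, and therefore $G'^2\ge2\int_0^1f$. This is impossible for large $L$.

\noindent{\bf Step 2. The limit.} By Helly's theorem, letting $L\to\infty$ gives $c\in[0,c_1]$ and a nonincreasing $\phi$ with $\phi(0)=a/2$ and $\phi=\E g(\phi(\cdot+c\tau-Y))$. The limits of $\phi$ are fixed points of $g$, so $\phi(\infty)=0$ and $\phi(-\infty)\in\{a,1\}$. The density of $c\tau-Y$ is positive and has an integrable derivative. Hence $\phi'<0$, and $\phi'$, $\phi''$ are bounded and Lipschitz.

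The process $c\sigma_\ell-B_\ell$ has generator $\partial^2-c^\gamma D$, so its resolvent equation gives $c^\gamma D\phi=\phi''+f(\phi)$. Multiplying by $\psi$ and integrating,
\[
c^\gamma\int\psi\,D\phi=\int_0^{\phi(-\infty)}f .
\]
The left side is nonnegative, so $\phi(-\infty)=1$ and $c>0$. Formula (\ref{resolvent}) is the resolvent equation of $c'\sigma_\ell-B_\ell$ applied to $\phi$. We now translate $\phi$ so that $\phi(0)=1/2$.

\noindent{\bf Step 3. Decay.} Choose $M$ with $\phi(M)\le\delta$ and $\phi(-M)\ge1-\delta$, and put $\zeta=c\tau-Y$. By (\ref{stable}), both $z=\phi$ and $z=\psi$ satisfy
\[
z(\xi)\le\varrho\,\E z(\xi+\zeta)+C\,\Prob(\xi+\zeta\le M)\le\varrho\,\E z(\xi+\zeta)+Ce^{-2\mu\xi}.
\]
Since $e^{-2\mu(x-ct)}$ is a weight, damping gives (\ref{decay}) for $\phi$ and $\psi$. The bound on $\phi''$ then follows from (\ref{wave}).\ter

From now on $\mu$, $M$ and $\zeta$ are fixed as above. Note that $\E e^{2\mu|Y|}<\infty$, and that $e^{-\lambda(x-c't)}$ is a weight whenever $0\le\lambda\le2\mu$, $c'\ge c/2$ and $\lambda c'\ge c\mu/2$.

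We close this section with the field ahead of the front. Fix $a'$ with $\limsup_{x\to\infty}u_0(x)<a'<a$, and let $r$ be the solution of (\ref{mild}) with datum $r_0=u_0\wedge a'$. Put $b_0=|f'(0)|$ and $k_b(x)=e^{-\sqrt b|x|}/(2\sqrt b)$.

\begin{lemma}\label{far}
There is $\alpha\in(0,\mu/2]$ such that, with $m=e^{-\alpha|\cdot|}*r_0$,
\begin{equation}\label{farbound}
r(t,x)\le Ct^{-\gamma}m(x),\qquad t>0.
\end{equation}
Moreover, for every $\eps>0$ there is $h_\eps\in L^1(0,\infty)$ with
\begin{equation}\label{farasym}
\Bigl|r(t,x)-\frac{t^{-\gamma}}{\Gamma(1-\gamma)}\,k_{b_0}*r_0(x)\Bigr|\le\eps t^{-\gamma}m(x)+h_\eps(t),\qquad t>0.
\end{equation}
\end{lemma}
\proof For $0<q<1$ and $b=\beta(1-q)$, counting the renewals before time $t$ gives
\[
r^{(q)}:=\sum_{n\ge0}q^nP^n\Sfree r_0=\E\bigl[r_0(x-B_{E_t})e^{-bE_t}\bigr]
=t^{-\gamma}\int_0^\infty e^{-b\ell}M_\gamma(t^{-\gamma}\ell)\,\E r_0(x-B_\ell)\,d\ell .
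\]
Since $\int_0^\infty e^{-b\ell}\,\E r_0(x-B_\ell)\,d\ell=k_b*r_0(x)$, we obtain $r^{(q)}\le Ct^{-\gamma}k_b*r_0$ and, as $t\to\infty$,
\begin{equation}\label{linfar}
\bigl|t^\gamma r^{(q)}-M_\gamma(0)\,k_b*r_0\bigr|\le o(1)\,k_{b/2}*r_0\quad\mbox{uniformly in }x.
\end{equation}
By comparison $r\le a'$. There is $q<1$ with $g(u)\le qu$ on $[0,a']$, so $r\le r^{(q)}$. This proves (\ref{farbound}) for all small $\alpha$.

Let $q_0=g'(0)=1-b_0/\beta\le q$. Then $|r-r^{(q_0)}|\le C\sum_{n\ge0}q_0^nP^{n+1}(r^2)$. By (\ref{farbound}), $r^2\le\eps r+\one_{[0,t_\eps]}(t)$ for some $t_\eps$. The first term contributes at most $C\eps r^{(q_1)}$, for any fixed $q_1\in(q,1)$. The second contributes a function of $t$ whose integral is at most $Ct_\eps$. Together with (\ref{linfar}) this gives (\ref{farasym}), if $\alpha$ is small enough.\ter

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{shape}}

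\subsubsection{Spreading}

\begin{lemma}\label{spread}
Let $0<c'<c$. For every small enough $\eps>0$ there is $R$ with the following property. If $u\ge1-\eps$ on $[t_0-R,t_0]\times[x_0-R,x_0+R]$, then $u(t,x)\ge1-2\eps$ whenever $t\ge t_0$ and $|x-x_0|\le c'(t-t_0)$.
\end{lemma}
\proof We use only that $u\ge0$ and $u\ge Pg(u)$, so we may take $(t_0,x_0)=(0,0)$. Let $\chi=\phi-\eps$ with $\eps\le\delta$. By (\ref{stable}), $g(\chi)\ge g(\phi)-\varrho\eps-\frac32\eps\one_{[-M,M]}$. The probability of $\{|\xi+c'\tau-Y|\le M\}$ tends to $0$ as $|\xi|\to\infty$. The last term of (\ref{resolvent}) is positive, and bounded below on compact sets. Hence, for small $\eps$,
\begin{equation}\label{strict}
\E g\bigl(\chi(\xi+c'\tau-Y)\bigr)\ge\chi(\xi)+\tfrac12(1-\varrho)\eps,\qquad\xi\in\R.
\end{equation}
Put $\underline u(t,x)=\chi(|x|-c't-L)$ for $t\ge-R_0$, and $\underline u=-\eps$ for $t<-R_0$. Let $t>0$, $x\ge0$ and $\xi=x-c't-L$. On the event $\{\tau\le R_0,\,|Y|\le R_0\}$, the value $\underline u(t-\tau,x-Y)$ equals $\chi(\xi+c'\tau-Y)$ if $x\ge Y$, and is at least $\chi((1+c)R_0-L)$ otherwise. So $Pg(\underline u)(t,x)$ is at least the left side of (\ref{strict}) minus
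\[
C\,\Prob(\tau\vee|Y|>R_0)+C\bigl(1-\phi((1+c)R_0-L)\bigr).
\]
Choose $R_0$ and then $L$ so large that this is less than $\frac12(1-\varrho)\eps$ and $\phi(-L)\ge1-\eps$. By symmetry, $Pg(\underline u)\ge\underline u$ for $t>0$ and all $x$. For $t\le0$ we have $\underline u\le1-\eps$, and $\underline u\le0$ outside $[-R,0]\times[-R,R]$ if $R$ is large. The comparison principle gives $u\ge\underline u$, which proves the lemma.\ter

\begin{lemma}\label{invasion}
Invasion takes place in cases (i) and (ii) of Theorem \ref{shape}. Whenever it takes place, $\inf_{|x|\le c't}u(t,x)\to1$ for every $c'\in(0,c)$. In case (i) the infimum may be taken over $x\le c't$.
\end{lemma}
\proof The second assertion follows at once from Lemma \ref{spread}. Suppose that $u_0\ge a''$ on $[x_0-L,x_0+L]$, and let $\tilde u$ be the solution with datum $u_0\vee a''$. The proof of (\ref{farbound}), applied to $1-\tilde u$, gives $1-\tilde u\le Ct^{-\gamma}$. Also $\Sfree(u_0\vee a''-u_0)\le Ce^{-\mu L}\cosh\mu(x-x_0)$. By Proposition \ref{FK},
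\[
0\le\tilde u-u\le C_Te^{-\mu L}\cosh\mu(x-x_0),\qquad t\le T.
\]
So, given $\eps$, the hypothesis of Lemma \ref{spread} holds for some $t_0$ once $L$ is large, with $t_0$ and $L$ independent of $x_0$. In case (i) this applies to all sufficiently negative $x_0$ and to every small $\eps$, which gives the claims for that case. In case (ii) we take one $\eps\le\delta$. Every locally uniform limit $U$ of $u(t_n+\cdot,\cdot)$, $t_n\to\infty$, then satisfies $U=Pg(U)$ and $U\ge1-2\delta$. Thus $1-U\le\varrho P(1-U)$, and $U=1$.\ter

We assume from now on the hypotheses of Theorem \ref{shape}. The function $v=u-r$ takes values in $[0,1]$ and satisfies
\begin{equation}\label{veq}
v=F+P[g(r+v)-g(r)],\qquad 0\le F:=\Sfree(u_0-r_0)\le C\min(t^{-\gamma},e^{-2\mu x})\quad(t>0).
\end{equation}
The exponential bound holds because $u_0-r_0$ vanishes on a right half-line.

For $p\in\R$ we write $\xi=x-cs-p$ and
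\[
\Phi_p(s,x)=\phi(\xi),\qquad\Psi_p(s,x)=\psi(\xi),\qquad V_p(s,x)=V(\xi):=g'(\phi(\xi)).
\]
Then $\Phi_p=Pg(\Phi_p)$ and $\Psi_p=P[V_p\Psi_p]$ on $\R^2$. With $\omega=c\mu/2$, we measure the whole past of a function by
\[
\|w\|_{t,p}=\sup_{s\le t,\ x\in\R}\frac{|w(s,x)|}{\Omega_{t,p}(s,x)},\qquad\Omega_{t,p}(s,x)=e^{-\mu\xi+\omega(t-s)} .
\]
Note that $\Omega_{t,p}$ is a multiple of the weight $e^{-\mu(x-cs/2)}$.

\subsubsection{Approach to the wave along a sequence of times}

\begin{proposition}\label{goodtime}
For every $\eta>0$ there are arbitrarily large $t$, and $p$ with $ct+p\ge\frac23ct$, such that $\|v-\Phi_p\|_{t,p}\le\eta$.
\end{proposition}
\proof {\bf Step 1. A limit at the leading edge.} Let $\frac34c\le c_n<c$ with $c_n\to c$, and put $W_n(s,x)=e^{-2\mu(x-c_ns)}$. The supremum of $v/W_n$ over $\{s\le t\}$ is finite by Proposition \ref{FK}. It tends to infinity with $t$, by Lemma \ref{invasion} and (\ref{farbound}). So there are $J_n\ge n$, $t_n\ge n$ and $x_n$ such that $v\le J_nW_n$ for $s\le t_n$ and $v(t_n,x_n)\ge(1-\frac1n)J_nW_n(t_n,x_n)$.

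Define $y_n\ge c_nt_n$ by $J_nW_n(t_n,y_n)=1$, and set $v_n(s,x)=v(t_n+s,y_n+x)$ and $z_n=x_n-y_n$. Then
\begin{equation}\label{vn}
v_n\le W_n\ \mbox{ for }s\le0,\qquad v_n(0,z_n)\ge(1-\tfrac1n)e^{-2\mu z_n}.
\end{equation}
Since $v\le1$, the sequence $z_n$ is bounded below. We have $g(r+v)-g(r)\le\varrho v$ wherever $r,v\le\delta$. Hence (\ref{veq}) and (\ref{vn}) give
\[
1-\tfrac1n\le\tfrac Cn+\varrho+\tfrac32\,\E\bigl[e^{2\mu Y};\ \tau\ge t_n-C\ \mbox{ or }\ Y\ge z_n-C\bigr],
\]
so $z_n$ is also bounded above.

By (\ref{farbound}) and (\ref{veq}), $v-Pg(v)\to0$ uniformly in $x$ as $t\to\infty$. By compactness, a subsequence of $v_n$ converges locally uniformly to a function $U$. On $\{s\le0\}$ it satisfies
\[
U=Pg(U),\qquad 0\le U\le\min(1,e^{-2\mu(x-cs)}),\qquad U\not\equiv0 .
\]

\noindent{\bf Step 2. Sliding.} We work on $\{s\le0\}$. Suppose that $U\le\Phi_p$ where $|\xi|\le M$, and that $U\le2\delta$ where $\xi\ge M$. Wherever $U>\Phi_p$, the two values then lie together in $[0,2\delta]$ or in $[1-\delta,1]$. So $(U-\Phi_p)^+\le\varrho P(U-\Phi_p)^+$, and $U\le\Phi_p$ everywhere. This applies to all large $p$.

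Let $p^*$ be the least $p$ with $U\le\Phi_p$; it is finite because $U\not\equiv0$. The infimum of $\Phi_{p^*}-U$ over $\{|x-cs-p^*|\le M+1\}$ is zero, since otherwise the preceding argument would apply to some $p<p^*$. Let $s_k\le0$ be the time coordinates of a minimizing sequence. By compactness and positivity, along a subsequence,
\[
U(s_k+s,\,cs_k+p^*+x)\to\Phi_0(s,x)\quad\mbox{locally uniformly on }\{s\le0\}.
\]

\noindent{\bf Step 3. Conclusion.} Choose $n=n(k)$ growing so fast that $(c-c_n)|s_k|\le1$, $t_n+s_k\to\infty$, and the functions $\tilde v_k(s,x)=v_n(s_k+s,cs_k+p^*+x)$ also converge to $\Phi_0$ locally uniformly on $\{s\le0\}$. By (\ref{vn}) and (\ref{decay}), both $\tilde v_k$ and $\Phi_0$ are at most $\min(1,Ce^{-2\mu(x-3cs/4)})$ there. The ratio of this function to $\Omega_{0,0}$ tends to zero at infinity in $\{s\le0\}$. Hence $\|\tilde v_k-\Phi_0\|_{0,0}\to0$. It remains to take $t=t_n+s_k$ and $ct+p=y_n+cs_k+p^*$, which is at least $c_nt+p^*-1$.\ter

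The norm gives no information far behind the front. The following lemma supplies it.

\begin{lemma}\label{wake}
Given $\eps,R>0$, there is $L_1$ with $\phi(cR-L_1)\ge1-\eps$ and the following property. For every $L_2>L_1$ there is $\eta>0$ such that $\|v-\Phi_p\|_{t,p}\le\eta$ implies
\[
u(s,x)\ge1-\eps\quad\mbox{for all }s\ge t-R\mbox{ and }L_1\le ct+p-x\le L_2 .
\]
\end{lemma}
\proof We may assume that $\eps$ is small. Let $R_1$ be the constant of Lemma \ref{spread} for $\eps/2$ and $c'=c/2$. Choose $L_1$ with $\phi(R_1+c(R+R_1)-L_1)\ge1-\eps/4$. On the box $[t-R-R_1,t-R]\times[x-R_1,x+R_1]$ we have $\Phi_p\ge1-\eps/4$, and $\Omega_{t,p}$ is bounded in terms of $R,R_1,L_2$. So $u\ge v\ge1-\eps/2$ on this box if $\eta$ is small, and Lemma \ref{spread} applies.\ter

\subsubsection{The linearized renewal equation}

\begin{lemma}\label{linear}
There is $A>0$ such that the following holds. Let $\|w\|_{0,0}\le1$, and let $w$ be continued to $s>0$ by (\ref{FKformula}) as the solution of $w=P[V_0w]$. Then
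\begin{equation}\label{lyap}
|w|\le\Omega_{0,0}+A\Psi_0\quad\mbox{on }\R^2.
\end{equation}
Moreover, $\inf_{|\lambda|\le A}\|w-\lambda\Psi_0\|_{T,0}\to0$ as $T\to\infty$, uniformly in $w$.
\end{lemma}
\proof We drop the subscripts. Since $V\le\varrho$ for $|\xi|\ge M$,
\[
P[V\Omega]\le\Omega\,\bigl(\varrho+\tfrac32\E[e^{\mu Y};|\xi+\zeta|\le M]\bigr).
\]
Thus $P[V\Omega]\le\Omega$ for $|\xi|$ larger than some $M'$, while $P[V\Omega]\le\frac32\Omega$ everywhere. Let $d(s)=\frac A2(2-e^{-\omega s})\one_{\{s>0\}}$. For $s>0$,
\[
d\Psi-P[Vd\Psi]=\E\bigl[(d(s)-d(s-\tau))(V\psi)(\xi+\zeta)\bigr]\ge\tfrac A2e^{-\omega s}\,\E\bigl[(1\wedge\omega\tau)(V\psi)(\xi+\zeta)\bigr].
\]
The last expectation is bounded below on $|\xi|\le M'$. Hence, for large $A$, the function $\bar w=\Omega+d\Psi$ satisfies $\bar w\ge P[V\bar w]$ for $s>0$. Proposition \ref{FK} gives $|w|\le\bar w$, which proves (\ref{lyap}).

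Now take solutions $w_n$ as in the statement, and times $t_n\to\infty$. By (\ref{lyap}), the translates $w_n(t_n+s,ct_n+x)$ are bounded by $e^{-\omega t_n}\Omega+A\Psi$. A subsequence converges locally uniformly to a solution $w$ of $w=P[Vw]$ on $\R^2$ with $|w|\le A\Psi$. By (\ref{decay}), $\Psi/\Omega$ tends to zero at infinity in $\{s\le0\}$, so the convergence also holds in $\|\cdot\|_{0,0}$. It remains to show that $w$ is a multiple of $\Psi$.

Let $\lambda_+$ and $\lambda_-$ be the supremum and the infimum of $w/\Psi$ over $\{|\xi|\le M\}$. The function $z=(w-\lambda_+\Psi)^+$ vanishes on this set, so $z\le\varrho Pz$ and $z=0$. Thus $\lambda_-\Psi\le w\le\lambda_+\Psi$, the lower bound being similar. Let $s_k$ be the time coordinates of a maximizing sequence. Compactness and positivity give $\|w-\lambda_+\Psi\|_{s_k,0}\to0$. By (\ref{lyap}), $w(s,cs)-\lambda_+\psi(0)\to0$ uniformly over $s\ge s_k$. In the same way $w(s,cs)-\lambda_-\psi(0)\to0$ uniformly over $s\ge s_k'$, for another sequence $s_k'$. Taking $s=s_k\vee s_k'$ gives $\lambda_+=\lambda_-$.\ter

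\subsubsection{Iteration}

Fix $T$ such that $e^{\omega T}\ge2$ and the infimum in Lemma \ref{linear} is always less than $1/4$. Constants may now depend on $T$. Put $\rho(t,y)=t^{-\gamma}m(y)+e^{-c\mu t/8}$.

\begin{proposition}\label{iteration}
There are $t_0,\eta_0,C_1>0$ and real numbers $p_k$ with the following property. Let
\[
t_k=t_0+kT,\qquad y_k=ct_k+p_k,\qquad\rho_k=\rho(t_k,y_k),\qquad\eta_{k+1}=\tfrac12\eta_k+C_1\rho_k .
\]
Then $y_k\ge\frac23ct_k$ and
\begin{equation}\label{iter}
\begin{gathered}
\|v-\Phi_{p_k}\|_{t_k,p_k}\le\eta_k,\qquad\|v-\Phi_{p_k}\|_{t_{k+1},p_k}\le C(\eta_k+\rho_k),\\
|p_{k+1}-p_k|\le A\eta_k\le cT/3 .
\end{gathered}
\end{equation}
\end{proposition}
\proof {\bf Step 1. Estimates over one period.} Let $t\ge1$, $y=ct+p\ge\frac23ct$ and $\rho=\rho(t,y)$. Put $w=v-\Phi_p$, and suppose that $\|w\|_{t,p}\le\eta$. Write $\Omega=\Omega_{t+T,p}$ and $\|\cdot\|=\|\cdot\|_{t+T,p}$. By (\ref{veq}),
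\begin{equation}\label{weq}
w=P[V_pw]+F+PN_1+PN_2,
\end{equation}
where
\[
N_1=g(r+\Phi_p)-g(r)-g(\Phi_p),\qquad N_2=g(r+\Phi_p+w)-g(r+\Phi_p)-V_pw .
\]
Since $g'$ is Lipschitz,
\[
|N_1|\le Cr\Phi_p,\qquad|N_1-r(V_p-g'(0))|\le Cr\min(r,\Phi_p),\qquad|N_2|\le C(r+|w|)|w| .
\]
We claim that
\begin{equation}\label{sources}
\|F\|\le Ce^{-c\mu t/6},\qquad\|N_1\|\le C\rho,\qquad\|N_1-r(V_p-g'(0))\|\le Ct^{-\gamma/4}\rho .
\end{equation}
The first bound holds because $F\le Ce^{-\mu x}$, while $\Omega\ge e^{-\mu x+\mu(y-ct/2)}$ for $s>0$. For the other two, use $\Phi_p\le\Phi_p^{3/4}$ and $\min(r,\Phi_p)\le r^{1/4}\Phi_p^{3/4}$. By (\ref{decay}),
\[
\Phi_p^{3/4}/\Omega\le Ce^{-\mu|\xi|/2-\omega(t+T-s)} .
\]
For $s\le t/2$ this is at most $Ce^{-c\mu t/4}$. For $s\ge t/2$ we combine it with $r\le Ct^{-\gamma}$ and with
\[
r(s,x)\le Ct^{-\gamma}m(y)\,e^{\alpha|\xi|+\alpha c|t-s|},
\]
which follows from (\ref{farbound}). Since $\alpha\le\mu/2$, we obtain (\ref{sources}).

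As $|w|\le F+P|N_1|+\frac32P|w|$, Proposition \ref{FK} now gives
\begin{equation}\label{apriori}
\|w\|\le C(\eta+\rho).
\end{equation}
Consider the following condition.
\begin{quote}
$(H_{\eps,R})$\quad At every point with $t-R\le s\le t+T$ we have $r\le\eps$, and either $|w|\le2\eps$ or $(\eta+\rho)\Omega\ge1/\eps$.
\end{quote}
Since $|w|\le1$, it implies $|N_2|\le C\eps(\eta+\rho)\Omega$ for $t-R\le s\le t+T$. At earlier times $|N_2|\le C(\eta+\rho)\Omega$. Therefore
\begin{equation}\label{quadratic}
|PN_2|\le C\bigl(\eps+\E[e^{\mu Y};\tau>R]\bigr)(\eta+\rho)\,\Omega\qquad\mbox{for }t<s\le t+T,
\end{equation}
with $C$ independent of $\eps$ and $R$.

Let $w^\circ$ equal $w$ for $s\le t$ and solve $w^\circ=P[V_pw^\circ]$ afterwards. By Lemma \ref{linear}, $\|w^\circ-\lambda\Psi_p\|\le\eta/4$ for some $|\lambda|\le A\eta$. By (\ref{weq}), (\ref{sources}), (\ref{quadratic}) and Proposition \ref{FK}, we can fix $\eps$ and $R$ so that $(H_{\eps,R})$ implies $\|w-w^\circ\|\le\eta/8+C\rho$. By (\ref{decay}), $\|\Phi_{p+\lambda}-\Phi_p-\lambda\Psi_p\|\le C\lambda^2$. Replacing $p$ by $p+\lambda$ changes the norm by a factor at most $e^{\mu|\lambda|}$. So, if $(H_{\eps,R})$ holds and $\eta$ is small enough,
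\begin{equation}\label{contract}
\|v-\Phi_{p+\lambda}\|_{t+T,p+\lambda}\le\tfrac12\eta+C_1\rho,\qquad|\lambda|\le A\eta .
\end{equation}

\noindent{\bf Step 2. Choice of constants.} Take $L_1$ from Lemma \ref{wake} for these $\eps$ and $R$. Choose $\eta_0$ so small that:
\begin{itemize}
\item (\ref{contract}) is valid for $\eta\le\eta_0$, and $A\eta_0\le cT/3$;
\item Lemma \ref{wake} applies with $L_2=L_1+2cT$ and $\eta=\eta_0$;
\item if $\eta,\rho\le\eta_0$, then (\ref{apriori}) gives $|w|\le\eps$ for $t-R\le s\le t+T$ and $x\ge y-L_1$.
\end{itemize}
Next choose $L_0>L_1$ with $\eta_0e^{\mu(L_0-cR)}\ge1/\eps$. By Proposition \ref{goodtime} we can find $t_0$ and $p_0$, with $y_0\ge\frac23ct_0$, for which $\|v-\Phi_{p_0}\|_{t_0,p_0}$ is at most $\eta_0$ and is small enough for Lemma \ref{wake} with $L_2=L_0$. We take $t_0$ so large that $r\le\eps$ for $s\ge t_0-R$, and that $(1+2C_1)\rho(t,y)\le\eta_0$ for all $t\ge t_0$ and all $y$. Then $2^{-k}\eta_0\le\eta_k\le\eta_0$ whatever the values of the $p_j$.

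\noindent{\bf Step 3. Induction.} Suppose that $p_0,\dots,p_k$ have been constructed, so that $\frac23cT\le y_{j+1}-y_j\le2cT$ for $j<k$. We check $(H_{\eps,R})$ for $(t,p,\eta)=(t_k,p_k,\eta_k)$. Let $t_k-R\le s\le t_{k+1}$.

If $x\ge y_k-L_1$, then $|w|\le\eps$ by the choice of $\eta_0$.

If $y_0-L_0\le x\le y_k-L_1$, then Lemma \ref{wake}, applied at one of the times $t_0,\dots,t_k$, gives $u(s,x)\ge1-\eps$. Also $\Phi_{p_k}(s,x)\ge1-\eps$ and $r\le\eps$, so $|w|\le2\eps$.

If $x\le y_0-L_0$, then $\Omega\ge e^{\mu(y_k-x-cR)}\ge2^ke^{\mu(L_0-cR)}$, so $\eta_k\Omega\ge1/\eps$.

Thus (\ref{contract}) applies and defines $p_{k+1}=p_k+\lambda$. The second bound in (\ref{iter}) is (\ref{apriori}).\ter

\noindent{\bf Proof of Theorem \ref{shape}.} Cases (i) and (ii) lead to invasion by Lemma \ref{invasion}. Since $\rho_k\le Ct_k^{-\gamma}$, the recursion gives $\eta_k\le Ct_k^{-\gamma}$. Let $\mathcal D=\{(s,x):s>0,\ x<-cs/2\}$, except in case (i), where we put $\mathcal D=\emptyset$. We first show that, for every $R$,
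\begin{equation}\label{uniform}
\sup\bigl\{|v-\Phi_{p_k}|(s,x):\ t_k-R\le s\le t_{k+1},\ (s,x)\notin\mathcal D\bigr\}\to0 .
\end{equation}
Given $\eps$, take $L_1$ from Lemma \ref{wake}. Since $\eta_j\to0$, that lemma applies with $L_2=L_1+2cT$ at all times $t_j$ with $j$ at least some $j_0$. It gives $u\ge1-\eps$ for $y_{j_0}-L_1\le x\le y_k-L_1$. For $x\le y_{j_0}$ and large $k$, Lemma \ref{invasion} gives the same bound outside $\mathcal D$. In both regions $\Phi_{p_k}\ge1-\eps$, and $r\to0$ uniformly. For $x\ge y_k-L_1$ we use (\ref{iter}). This proves (\ref{uniform}).

Let $\tilde X$ be the piecewise linear function with $\tilde X(t_k)=y_k$, so that $\tilde X'=c+O(t^{-\gamma})$. Put
\[
\bar\Phi(t,x)=\phi(x-\tilde X(t))\one_{\{t\ge t_0\}},\qquad z=|u-\bar\Phi|,\qquad h(t)=(1+t)^{-\gamma}\one_{\{t>0\}}.
\]
By (\ref{iter}) and (\ref{farbound}), $z\le Ch$ where $|x-\tilde X(t)|\le M$. By (\ref{uniform}), $z\le\delta$ outside $\mathcal D$ for large $t$. Hence (\ref{stable}) gives
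\[
|g(u)-g(\bar\Phi)|\le\varrho z+Ch+\one_{\mathcal D}.
\]
For large $t$ and $\tau\le t/2$, the increment $\tilde X(t)-\tilde X(t-\tau)$ lies between $c_-\tau$ and $c_+\tau$, where $c_\pm=c\pm Ct^{-\gamma}$. The monotonicity of $\phi$, formula (\ref{resolvent}) with $c'=c_\pm$, and (\ref{tail}) then give $|\bar\Phi-Pg(\bar\Phi)|\le Ch$. As $\Sfree u_0\le Ch$, we arrive at
\[
z\le C(h+Ph)+P\one_{\mathcal D}+\varrho Pz .
\]
For $t\ge1$ we have $\Prob(T_n>t/2)\le n\Prob(\tau>t/(2n))\le Cn^2t^{-\gamma}$, and so $P^nh\le C(1+n^2)t^{-\gamma}$. For $x\ge0$, Chebyshev's inequality gives
\[
P^n\one_{\mathcal D}(t,x)\le\Prob(T_n>t/2)+\Prob(Y_n\ge ct/4)\le Cn^2t^{-\gamma}.
\]
By damping, $z\le Ct^{-\gamma}$ for $x\ge0$, and for all $x$ in case (i). Since $\phi'<0$, it follows that $X(t)-\tilde X(t)=O(t^{-\gamma})$, and (\ref{rate}) is proved.\ter

\subsection{Proof of Theorem \ref{position}}

We have just seen that $X(t)-ct-p_k\to0$ for $t_k\le t\le t_{k+1}$, so it suffices to study $p_k$.

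\medskip\noindent{\bf Step 1. Proof of (i) and (iii).} The function $y^{-\gamma}\one_{[1,x]}(y)$ has total variation at most $2$, and $r_0=u_0$ on a right half-line. Hence, for every $b>0$, uniformly in $x\ge1$ and $z\in\R$,
\begin{equation}\label{shift}
\int_1^xy^{-\gamma}(k_b*r_0)(y+z)\,dy=b^{-1}I(x)+O(1+|z|).
\end{equation}
The function $m$ is a multiple of $k_{\alpha^2}*r_0$, and $m(y+z)\le e^{\alpha|z|}m(y)$. Since $y_k\sim ct_k$, the recursion for $\eta_k$ and (\ref{shift}) give
\begin{equation}\label{sum}
\sum_{k<n}(\eta_k+\rho_k)\le C+C\int_1^{y_n}y^{-\gamma}m(y)\,dy\le C(1+I(y_n)).
\end{equation}
If $I(\infty)<\infty$, then $\sum_k|p_{k+1}-p_k|<\infty$, which proves (i).

If $u_0$ decays exponentially, then so does $m$. Hence $\rho_k$, $\eta_k$ and $p_k-x_\infty$ decay exponentially in $k$. For $x\ge(c-\eps)t$ and $t_k\le t\le t_{k+1}$ we have $\Omega_{t_{k+1},p_k}(t,x)\le Ce^{\mu\eps t}$. So (iii) follows from (\ref{iter}) and (\ref{farbound}) when $\eps$ is small.

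In the remaining steps we assume that $I(\infty)=\infty$.

\medskip\noindent{\bf Step 2. The stationary line of descent.} For functions of $\xi$ put $Qw(\xi)=\E(Vw)(\xi+\zeta)$, so that $Q\psi=\psi$. We claim that there is a probability density $\pi$ with
\begin{equation}\label{pi}
\int\pi(\xi)e^{-\mu\xi}d\xi<\infty,\qquad\int\pi\,Qw=\int\pi w\quad\mbox{whenever }|w|\le CW_0,
\end{equation}
where $W_0(\xi)=1+e^{-\mu\xi}$.

As in the proof of Lemma \ref{linear}, $QW_0\le\frac{1+\varrho}2W_0$ outside a compact set. Hence $QW_0\le\frac{1+\varrho}2W_0+C\psi$ everywhere, and $Q^nW_0\le W_0+C\psi$ for all $n$. The measures $\pi_n(w)=n^{-1}\sum_{j<n}Q^jw(0)$ therefore satisfy $\pi_n(W_0)\le C$ and $\pi_n(\psi)=\psi(0)$. Both $\psi$, and $Qw$ for continuous $w$ of compact support, are continuous and vanish at infinity. So any vague limit point of $\pi_n$ is nonzero, integrates $W_0$, and is invariant under $Q$. It has a density because $\zeta$ has one, and normalizing gives (\ref{pi}).

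Put
\begin{equation}\label{kappa}
\bar\tau=\int\pi(\xi)\,\E\bigl[\tau\,(V\psi)(\xi+\zeta)\bigr]\,d\xi,\qquad\kappa=\frac{c^{\gamma-1}}{\beta\,\bar\tau\,\Gamma(1-\gamma)} .
\end{equation}
By (\ref{decay}) and (\ref{pi}), $0<\bar\tau<\infty$. Up to the factor $\int\pi\psi$, this is the stationary mean lifetime along the line of descent weighted by $\psi$.

\medskip\noindent{\bf Step 3. A conservation law.} Define
\[
\Lambda_{t,p}(w)=\iint_{s>t}\pi(\xi)\,P\bigl[V_pw\one_{\{\cdot\le t\}}\bigr](s,x)\,dx\,ds=\iint_{s\le t}j(t-s,\xi)\,w(s,x)\,dx\,ds,
\]
where $\one_{\{\cdot\le t\}}$ restricts the time variable and $j(\theta,\xi)=V(\xi)\E[\pi(\xi-\zeta);\tau>\theta]$. By (\ref{pi}), the function $j(\theta,\xi)e^{-\mu\xi+\omega\theta}$ is integrable on $(0,\infty)\times\R$. Therefore
\[
|\Lambda_{t,p}(w)|\le C\|w\|_{t,p},\qquad|\Lambda_{t,p'}(w)-\Lambda_{t,p}(w)|\le o(1)\|w\|_{t,p}\quad\mbox{as }p'-p\to0,
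\]
the second bound by continuity of translations in $L^1$. Also $\Lambda_{t,p}(\Psi_p)=\bar\tau$. Applying the invariance in (\ref{pi}) to the time integral of $w$ over $(t,t+T]$, we obtain
\begin{equation}\label{conservation}
\Lambda_{t+T,p}(w)-\Lambda_{t,p}(w)=\int_t^{t+T}\!\!\int\pi(\xi)\,\bigl(w-P[V_pw]\bigr)\,dx\,ds .
\end{equation}

We use this with $t=t_k$, $p=p_k$ and $w=v-\Phi_{p_k}$, and insert (\ref{weq}). For any $\eps$ and $R$, condition $(H_{\eps,R})$ holds for large $k$. This follows from (\ref{uniform}) for $x\ge0$, and from $\rho_k\Omega\to\infty$ uniformly for $x\le0$. By (\ref{quadratic}), the term $PN_2$ contributes $o(\eta_k+\rho_k)$. By (\ref{sources}), $F$ contributes $o(\rho_k)$, and so does replacing $N_1$ by $rH(\xi)$, where $H=V-g'(0)$.

Let $\Lambda_k=\Lambda_{t_k,p_k}(v-\Phi_{p_k})$, which tends to $0$. Since $\Phi_{p_{k+1}}-\Phi_{p_k}=(p_{k+1}-p_k)\Psi_{p_k}+O(\eta_k^2)$ in norm, (\ref{conservation}) becomes
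\begin{multline*}
\Lambda_{k+1}-\Lambda_k+\bar\tau(p_{k+1}-p_k)\\
=\int_{t_k}^{t_{k+1}}\!\!\int\pi(\xi)\,\E\bigl[H(\xi+\zeta)\,r(s-\tau,cs+p_k+\xi-Y)\bigr]\,d\xi\,ds+o(\eta_k+\rho_k).
\end{multline*}
Summing over $k<n$ and using (\ref{sum}),
\begin{equation}\label{pn}
\bar\tau\,p_n=\int\pi(\xi)\,\E\bigl[H(\xi+\zeta)\,\Sigma_n(\tau,\xi-Y)\bigr]\,d\xi+o(I(y_n)),
\end{equation}
where
\[
\Sigma_n(\theta,z)=\sum_{k<n}\int_{t_k}^{t_{k+1}}r(s-\theta,cs+p_k+z)\,ds .
\]

\noindent{\bf Step 4. Proof of (ii).} On $[t_k,t_{k+1}]$ we have $cs+p_k=\tilde X(s)+o(1)$, and $\tilde X'\to c$. Recall also that $k_b*r_0(y+z)\le e^{\sqrt b|z|}k_b*r_0(y)$. Use $r\le1$ for $s\le2\theta$ and (\ref{farbound}) for larger $s$, and change variables to $y=\tilde X(s)$. Then (\ref{shift}) gives
\[
0\le\Sigma_n(\theta,z)\le C\bigl(1+I(y_n)+\theta+|z|\bigr).
\]
The same change of variables in (\ref{farasym}) shows that, for fixed $\theta$ and $z$,
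\[
\frac{\Sigma_n(\theta,z)}{I(y_n)}\to\frac{c^{\gamma-1}}{b_0\,\Gamma(1-\gamma)} .
\]
We have $|H(\xi)|\le C\phi(\xi)\le Ce^{-\mu\xi/2}$. So (\ref{pi}) and (\ref{laplace}) give
\[
\int\pi(\xi)\,\E\bigl[|H(\xi+\zeta)|(1+\tau+|\xi|+|Y|)\bigr]\,d\xi<\infty,
\]
and dominated convergence applies in (\ref{pn}). Taking $w=1$ in (\ref{pi}),
\[
\int\pi(\xi)\,\E H(\xi+\zeta)\,d\xi=1-g'(0)=b_0/\beta .
\]
We conclude that $p_n\sim\kappa I(y_n)$. Finally, $|I(y_n)-I(ct_n)|\le Ct_n^{-\gamma}|p_n|$, so $I(y_n)\sim I(ct_n)$. This proves (ii).\ter

\end{document}
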